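\documentclass[twocolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{t_\mathrm{w}}
\newcommand{\teff}{t^{\mathrm{eff}}}

\begin{document}

\title{Exact Zeeman law fixes the scaling function of the spin-glass response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-glass correlation length is measured from the shift of a response time in a magnetic field. The scaling law in use rests on a postulated Arrhenius relation and contains an unknown function. We replace that relation with an identity for the lifetime of a glassy domain, valid for Edwards-Anderson dynamics at any field, temperature and domain size. When the zero-field overlaps scale and the barrier is narrow, the identity determines the scaling function. For two competing saddles this function is a single Gaussian integral, which contains both the quadratic and the linear Zeeman effect. For independent aging domains we also obtain the full non-linear relaxation curve.
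\end{abstract}

\maketitle

Glasses relax slowly because large regions must rearrange together. In a spin glass, the size $\xi$ of these regions can be inferred from the way a magnetic field $H$ speeds up the relaxation~\cite{vincent,joh}. Simulations have matched this length to the one defined by replica correlations~\cite{janus17}. However, the underlying relation between field and response time has been postulated rather than derived, and its form has been disputed. Data have been fitted with a Zeeman energy quadratic in $H$~\cite{joh,guchhait} and with one linear in $|H|$~\cite{vincent,bert}. Here we derive the relation for a glassy domain from its spin-flip dynamics.

The setting is the zero-field-cooled experiment. A sample is quenched to a temperature $T$ and ages for a time $\tw$. The field is then switched on, and the magnetization $M$ is followed for a time $t$. The relaxation function $S=\mathrm{d}(M/H)/\mathrm{d}\ln t$ peaks at a time $\teff_H$. Reference~\cite{janus17} proposed that $\ln(\teff_H/\teff_0)$ depends only on $\Lambda H^2$, where
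\begin{equation}
\Lambda=\xi^{D-\theta/2},
\end{equation}
$D$ is the dimension and $\theta$ is the replicon exponent. Zhai \emph{et al.}~\cite{zhai} refined this to
\begin{equation}\label{eq:old}
\ln\frac{\teff_H}{\teff_0}=a\,\Lambda H^2+\xi^{-\theta/2}\,\mathcal G(\Lambda H^2),
\end{equation}
with $a$ a constant and $\mathcal G$ unspecified. Equation~\eqref{eq:old} remains the standard description~\cite{paga21,paga23,review}. It takes $\teff_H$ to be the activation time of a domain, and it assumes that the magnetization obeys a scaling form in the field. It further postulates (i) that the barrier changes by the Zeeman free energy of the domain's spins, and (ii) that these spins number $\Lambda$.

We keep the picture of activated domains and calculate their lifetime $\tau_H$. In place of (i), we prove
\begin{equation}\label{eq:exact}
\overline{\ln\frac{\tau_H}{\tau_0}}=-\Phi_A(H)+\Phi_\ddagger(H)+\mathcal R(H).
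\end{equation}
The three functions are non-negative. The first two measure how far the valley $A$ and the transition state $\ddagger$ fall short of Curie's law. The third comes from the width of the barrier, and we bound its effect by that width. Expanding Eq.~\eqref{eq:exact} identifies the number of spins in (ii) as a difference of two overlaps.

We then prove that scaling of the overlaps at $H=0$ implies, for a narrow barrier, scaling in the variable $x=\Lambda H^2/T^2$. The scaling function $F$ is fixed by those overlaps. For a valley with two equivalent saddles,
\begin{equation}\label{eq:closed}
\begin{split}
F(x)&=-\frac{\Delta}{2}\,x-\Psi(rx),\\
\Psi(x)&=\int\frac{\mathrm dg}{\sqrt{2\pi}}\,e^{-g^2/2}\ln\cosh(\sqrt x\,g),
\end{split}
\end{equation}
where $\Delta$ and $r$ are zero-field numbers defined below. In contrast with Eq.~\eqref{eq:old}, the non-linear part survives as $\xi\to\infty$.

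\paragraph*{Model and definitions.}
A domain consists of $N$ Ising spins with Hamiltonian $\mathcal H=-\sum J_{ij}s_is_j-H\sum s_i$. The couplings are independent and symmetrically distributed. The boundary may be free, periodic or made of frozen spins. We write $h=H/T\ge0$, $b=\tanh h$ and $w(s)=e^{-\mathcal H(s)/T}$.

Spins flip one at a time, with detailed balance. A flip $e=\{s,s'\}$ with rate $k$ therefore has a symmetric conductance $c_e=w(s)k(s\to s')$. We allow any rule $c_e=f(w(s),w(s'))$ with $f$ positive, symmetric, non-decreasing and homogeneous of degree one. Metropolis and heat-bath dynamics are included.

Let $A$ and $B$ be disjoint, non-empty sets of configurations: the valley occupied at $\tw$, and its destination. They may be chosen from the couplings and the zero-field history by any prescription that commutes with the gauge transformations $s_i\to\epsilon_is_i$, $J_{ij}\to\epsilon_i\epsilon_jJ_{ij}$, where $\epsilon_i=\pm1$~\cite{toulouse}. Prescriptions based on energies and overlaps qualify. The lifetime of $A$ is
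\begin{equation}\label{eq:tau}
\tau=\frac{Z_A}{\mathcal C},\qquad
\mathcal C=\min_u\sum_e c_e\,[u(s)-u(s')]^2,
\end{equation}
with $Z_A=\sum_{s\in A}w(s)$ and the constraints $u=1$ on $A$, $u=0$ on $B$. In the stationary dynamics, $\tau$ is exactly the mean time spent in $A$ per passage from $A$ to $B$. For a metastable valley it is the time constant of the decay~\cite{bovier,landim}.

From now on $w$, $c_e$, $\mathcal C$ and the minimizer $u$ refer to $H=0$, and $u_e=|u(s)-u(s')|$. We need two zero-field ensembles. The valley ensemble $A$ has weights $w(s)/Z_A$. The transition ensemble $\ddagger$ gives weight $c_eu_e^2/\mathcal C$ to the midpoint $s_e=(s+s')/2$ of each flip. In either ensemble, $Q=s^{(1)}\!\cdot s^{(2)}$ is the extensive overlap of two independent copies.

After a quench from a random configuration, the joint law of the couplings and the zero-field history is gauge invariant. We may therefore average first over the gauge, holding $J$, $A$ and $B$ fixed and replacing the field term with $-H\sum\epsilon_is_i$. An overline denotes this average over independent signs $\epsilon_i$. The results below thus hold separately for each frustration pattern.

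For $m\in[-1,1]^N$, define
\begin{equation}
\ell(m)=\prod_i(1+b\,\epsilon_im_i),\qquad \overline{\ell(m)}=1 .
\end{equation}
The field multiplies $w(s)$ by $\ell(s)$, apart from a factor $\cosh^N\!h$ that cancels in $\tau$. We work with the dynamics in which the field multiplies the rate for flipping spin $i$ by $(1+e^{-2h\epsilon_is_i})/2$. It then multiplies $c_e$ by $\ell(s_e)$.

This choice costs little. With the original rule $f$, monotonicity and homogeneity put the conductance between $1-b$ and $1+b$ times $c_e\ell(s_e)$. By Eq.~\eqref{eq:tau}, $\ln\tau_H$ then differs by at most $-\ln(1-b)\le2h$. This is below $0.003$ for the experimental fields of Ref.~\cite{zhai}, and it vanishes in the scaling limit.

\paragraph*{The exact law.}
Let $L_\mu=\langle\ell\rangle_\mu$ for $\mu=A,\ddagger$, and let $Y$ be the factor by which the field multiplies $\mathcal C$. Then
\begin{equation}\label{eq:ratio}
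\frac{\tau_H}{\tau_0}=\frac{L_A}{Y},\qquad Y\le L_\ddagger .
\end{equation}
The inequality follows by using the zero-field $u$ as a trial function in Eq.~\eqref{eq:tau}. Averaging the logarithm gives Eq.~\eqref{eq:exact}, with
\begin{equation}
\Phi_\mu=-\overline{\ln L_\mu},\qquad
\mathcal R=\overline{\ln(L_\ddagger/Y)}\ge0 .
\end{equation}
Since $\overline{L_\mu}=1$, Jensen's inequality gives $\Phi_\mu\ge0$. The same invariance of the averaged quadratic form is used in stochastic localization~\cite{ekz}. Other exact constraints on perturbed rates appear in Refs.~\cite{limmer,liang}.

The functions $\Phi_\mu$ are thermodynamic. We have $L_\mu=\langle e^{h\epsilon\cdot s}\rangle_\mu/\cosh^N\!h$, where for $\ddagger$ each flip shares its weight equally between its two ends. Differentiating in $h$ gives
\begin{equation}\label{eq:curie}
\Phi_\mu=N\int_0^h\mathrm dh'\,[\tanh h'-M_\mu(h')],
\end{equation}
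where $M_\mu$ is the gauge-averaged magnetization per spin of the ensemble, reweighted by the field. Postulate (i) integrates the magnetization itself. Equation~\eqref{eq:exact} involves only its deficit from Curie's law. In particular, at any field the mean barrier falls by at most $T\Phi_A$.

To control $\mathcal R$ we bound $Y$ from below, by the method of Berman and Konsowa~\cite{berman}. The currents $I_e=c_eu_e/\mathcal C$ form a unit flow from $A$ to $B$ that runs downhill in $u$. Following it at random produces a path $\gamma$ that uses $e$ with probability $I_e$. The drops $u_e$ along $\gamma$ add up to one, so they define an average $\langle\cdot\rangle_\gamma$. The transition weights equal $I_eu_e$, hence $\langle\cdot\rangle_\ddagger=\mathbb E_\gamma\langle\cdot\rangle_\gamma$.

Let $v$ be any trial function, with absolute increments $v_e$. The Cauchy-Schwarz inequality gives
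\begin{equation}
1\le\Big(\sum_{e\in\gamma}v_e\Big)^2\le
\langle1/\ell\rangle_\gamma\sum_{e\in\gamma}\frac{\ell(s_e)v_e^2}{u_e}.
\end{equation}
Divide by $\langle1/\ell\rangle_\gamma$, average over $\gamma$ using $I_e/u_e=c_e/\mathcal C$, and minimize over $v$. The result is
\begin{equation}\label{eq:sandwich}
\mathbb E_\gamma\frac1{\langle1/\ell\rangle_\gamma}\le Y\le\mathbb E_\gamma\langle\ell\rangle_\gamma .
\end{equation}

The gap between these bounds is set by the width of the barrier. Draw $\gamma$, then two independent points $s_e,s_{e'}$ from $\langle\cdot\rangle_\gamma$, and let $d=|s_e-s_{e'}|^2/4$ be their Hamming distance. For $y,y'\in[-1,1]$, a direct average over one sign gives
\begin{equation}
\overline{\frac{(1+b\epsilon y)^2}{1+b\epsilon y'}}=1+\frac{b^2(y-y')^2}{1-b^2y'^2}
\le e^{(y-y')^2\sinh^2h}.
\end{equation}
Therefore $\mathbb E_\gamma\overline{\langle\ell^2\rangle_\gamma\langle1/\ell\rangle_\gamma}\le\omega$, where $\omega=\langle e^{4d\sinh^2h}\rangle$. Using Cauchy-Schwarz again, together with $\langle\ell\rangle_\gamma^2\le\langle\ell^2\rangle_\gamma$ and Eq.~\eqref{eq:sandwich},
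\begin{equation}
1=\big(\mathbb E_\gamma\overline{\langle\ell\rangle_\gamma}\big)^2\le\overline Y\,\omega .
\end{equation}
At every field, then,
\begin{equation}\label{eq:width}
\overline{|L_\ddagger-Y|}\le1-1/\omega .
\end{equation}

We can now identify the quantity that the Zeeman method measures. All terms of Eq.~\eqref{eq:exact} are even and analytic in $h$. Expanding $\ln L_\mu$ gives $\Phi_\mu=h^2Q_\mu/2+O(h^4)$, with $Q_\mu=|\langle s\rangle_\mu|^2=\langle Q\rangle_\mu$. The two bounds in Eq.~\eqref{eq:sandwich} differ by $h^2\,\mathbb E_\gamma\mathrm{Var}_\gamma(\epsilon\cdot s)+O(h^3)$, whose gauge average is $2\langle d\rangle h^2$ to leading order. Hence
\begin{equation}\label{eq:number}
\begin{split}
&\overline{\ln\frac{\tau_H}{\tau_0}}=-\frac{N_Z}{2}\,\frac{H^2}{T^2}+O(H^4),\\
&Q_A-Q_\ddagger-4\langle d\rangle\le N_Z\le Q_A-Q_\ddagger .
\end{split}
\end{equation}
For a narrow barrier, the Zeeman number $N_Z$ is the overlap lost in climbing from the valley to the transition state. For the reversal $B=-A$ of a domain without frozen neighbors, $u(-s)=1-u(s)$, and so $Q_\ddagger=0$ exactly.

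In all cases
\begin{equation}
N_Z\le Q_A\le\langle Q^2\rangle_A^{1/2}=\Big[\sum_{i,j}\langle s_is_j\rangle_A^2\Big]^{1/2}.
\end{equation}
If $\langle s_is_j\rangle_A^2$ decays on average as $|i-j|^{-\theta}$ in a domain of size $\xi$, the mean of the right-hand side is at most of order $\Lambda$. Postulate (ii) thus becomes an upper bound. It gives the correct order of $N_Z$ when the barrier is narrow and a finite fraction of an overlap of order $\Lambda$ is lost at its top.

\paragraph*{The scaling law.}
Consider a sequence of domains with $\Lambda\to\infty$, at fixed $x=\Lambda h^2$. We impose three conditions, all at zero field.

(a) For each $\kappa>0$, $\langle e^{\kappa Q/\Lambda}\rangle$ stays bounded in both ensembles.

(b) Finitely many states resolve the overlap to any given accuracy. That is, for each $\delta>0$ both ensembles are mixtures of a fixed number of components $\alpha$, with mean configurations $m_\alpha$. Their weights converge to limits $p_\alpha$, and $m_\alpha\cdot m_\beta/\Lambda\to q_{\alpha\beta}$ for all pairs. In each ensemble, the root-mean-square difference between $Q$ and $m_\alpha\cdot m_\beta$ is eventually at most $\delta\Lambda$.

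(c) The barrier is narrow: $\langle e^{\kappa d/\Lambda}\rangle\to1$ for each $\kappa>0$.

These conditions do not choose between the droplet and replica-symmetry-breaking pictures. Under them, $\ln(\tau_H/\tau_0)$ converges in distribution to
\begin{equation}\label{eq:law}
\begin{split}
X&=\ln W_A-\ln W_\ddagger,\\
W_\mu&=\sum_{\alpha\in\mu}p_\alpha\,e^{\sqrt x\,g_\alpha-xq_{\alpha\alpha}/2}.
\end{split}
\end{equation}
The $g_\alpha$ are centered Gaussian variables with covariance $q_{\alpha\beta}$. If no single finite decomposition serves for all $\delta$, the limit $\delta\to0$ is understood. Appendix~\ref{app:proof} proves the convergence, and also that the scaling function
\begin{equation}
F(x)=\overline X
\end{equation}
is finite. Gaussian reweighting of states is familiar from the statics of spin glasses~\cite{mpv,franz}. What Eqs.~\eqref{eq:ratio} and~\eqref{eq:width} add is that it governs the escape time as well.

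\paragraph*{Explicit results.}
Suppose that the valley is a single state. If there is also a single saddle, labeled $1$, then $X$ is Gaussian with mean $-\Delta x/2$, where $\Delta=q_{AA}-q_{11}$. The quadratic law of Ref.~\cite{joh} then holds for all $x$.

Now take two saddles with equal weights and $q_{11}=q_{22}$, and put $r=(q_{11}-q_{12})/2$. Equation~\eqref{eq:law} becomes
\begin{equation}\label{eq:X2}
X=\sqrt x\,g_0-\frac\Delta2x-\ln\cosh(\sqrt{rx}\,g),
\end{equation}
where $g_0=g_A-(g_1+g_2)/2$ and $g=(g_1-g_2)/(2\sqrt r)$ has unit variance. Its mean is Eq.~\eqref{eq:closed}. For small and large $x$, respectively,
\begin{align}
F&=-\frac{\Delta+r}{2}x+\frac{r^2}{4}x^2-\frac{r^3}{3}x^3+O(x^4),\label{eq:small}\\
F&=-\frac\Delta2x-\sqrt{\frac{2rx}{\pi}}+\ln2+O(x^{-1/2}).\label{eq:large}
\end{align}
The last line follows from $\ln\cosh z=|z|-\ln2+\ln(1+e^{-2|z|})$.

The two disputed Zeeman energies therefore have separate origins. Spins that melt at the saddle give a term quadratic in $H$. Competition between saddles gives a term that is quadratic in weak fields and linear in $|H|$ in strong ones. For $\Delta=0$, the same number $r\Lambda$ sets the slope in both regimes. The strong-field line has a non-zero intercept, as did the linear fits of Ref.~\cite{janus17}.

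The series~\eqref{eq:small} diverges for every $x>0$ if $r>0$. Indeed, the product formula for $\cosh z$ shows that the coefficient of $x^k$ in $\Psi$ is
\begin{equation}
(-1)^{k+1}\frac{(2k-1)!!}{k}\sum_{j\ge0}\big[(j+\tfrac12)\pi\big]^{-2k}.
\end{equation}
This offers an explanation for the unstable polynomial fits reported in Ref.~\cite{zhai}. Equation~\eqref{eq:closed} can be fitted without any expansion.

To obtain an aging curve we need a model of how domains combine. We take them to be independent, each described by Eq.~\eqref{eq:law} and decaying irreversibly from $A$ to $B$. Just after the quench there are $n$ of them per spin and per unit of $\ln\tau_0$, with overlaps independent of $\tau_0$. This flat distribution is a standard description of aging~\cite{amir}, and traps with random magnetizations go back to Refs.~\cite{bouchaud,vincent}.

Let $A$ and $B$ be single states with $q_{AA}=q_{BB}$. A decay changes the magnetization by $\partial_h\ln(W_B/W_A)=\sqrt\Lambda\,(g_B-g_A)$. A domain survives until $\tw$ with probability $e^{-\tw/\tau_0}$, and afterwards decays at the rate $e^{-X}/\tau_0$. Since
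\begin{equation}
\int_0^\infty\frac{\mathrm d\tau_0}{\tau_0}\,e^{-\tw/\tau_0}\big(1-e^{-te^{-X}/\tau_0}\big)=\ln(1+e^{y-X}),
\end{equation}
with $y=\ln(t/\tw)$, we find
\begin{equation}
S=\frac{n\sqrt\Lambda}{H}\,\overline{(g_B-g_A)\,\sigma(y-X)},\quad\sigma(y)=\frac1{1+e^{-y}}.
\end{equation}
Gaussian integration by parts turns this into
\begin{equation}\label{eq:S}
S=\frac{n\Lambda}{T}\;\overline{\frac{\sum_{\alpha\in\ddagger}\pi_\alpha\lambda_\alpha}{4\cosh^2[(y-X)/2]}}\,.
\end{equation}
Here $\pi_\alpha$ is the fraction of $W_\ddagger$ contributed by saddle $\alpha$, and $\lambda_\alpha=q_{B\alpha}-q_{A\alpha}+q_{AA}-q_{AB}$.

Equation~\eqref{eq:S} is the entire non-linear relaxation function of the model. At $H=0$ it peaks at $t=\tw$. If each saddle has the same overlap with $A$ as with $B$, all $\lambda_\alpha$ coincide. Then $S$ is proportional to the probability density of $X$ plus an independent logistic variable. Its area in $y$ does not depend on the field, its variance is $\pi^2/3+\mathrm{Var}\,X$, and
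\begin{equation}\label{eq:centroid}
\frac{\int y\,S\,\mathrm dy}{\int S\,\mathrm dy}=F(x)
\end{equation}
for all $x$.

The maximum of $S$ follows the centroid. With one saddle the curve is symmetric and log-concave, so $\ln(\teff_H/\tw)=-\Delta x/2$ exactly. With two saddles and $q_{A1}=q_{A2}$, the variables $g_0$ and $g$ in Eq.~\eqref{eq:X2} are independent. The odd central moments of $X$ are then $O(x^3)$. Only these moments displace the maximum from the centroid, so $\ln(\teff_H/\tw)=F(x)+O(x^3)$.

Finally, there is a limit in which $\Psi$ arises in the Edwards-Anderson model without assuming (a)--(c). Take a cubic box with free boundaries in any $D\ge2$, Gaussian couplings and the rule $f=\sqrt{ww'}$. Let $A$ and $B$ be the two ground states $\pm s^*$, and send $T\to0$ at fixed $h$.

The conductance of a flip is now $e^{-E_e/T+h\epsilon\cdot s_e}$, where $E_e$ is the zero-field energy with the bonds of the flipping spin deleted. The box stays connected when one site is removed. Almost surely, therefore, $E_e$ takes equal values only on a flip and its mirror image. Let $\pm s_\ddagger$ be the midpoints of the pair that first connects $s^*$ to $-s^*$ as flips are admitted in order of increasing $E_e$. As $T\to0$, lower flips become short circuits and higher flips drop out of Eq.~\eqref{eq:tau}.

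By reversal symmetry, only two circuits remain possible. Either each of the two flips joins $s^*$ to $-s^*$, so that they act in parallel ($\eta=1$). Or they meet at a symmetric intermediate cluster, and act in series ($\eta=-1$). Adding conductances or resistances gives
\begin{equation}\label{eq:T0}
\frac{\tau_H}{\tau_0}\to\frac{e^{h\epsilon\cdot s^*}}{\cosh^\eta(h\,\epsilon\cdot s_\ddagger)} .
\end{equation}
For $N\to\infty$ at fixed $x=Nh^2$, the central limit theorem gives $\overline{\ln(\tau_H/\tau_0)}\to-\eta\Psi(x)$. The parallel circuit realizes Eq.~\eqref{eq:closed} with $\Delta=0$ and $r=1$. The series circuit violates (c), has $\mathcal R=2\Psi(x)$ and attains the lower bound in Eq.~\eqref{eq:number}. We have not determined how often each circuit occurs.

\paragraph*{Conclusions.}
The effect of a field on the lifetime of a glassy domain follows from gauge symmetry and detailed balance, with no Arrhenius postulate. Its quadratic coefficient measures a difference of overlaps. For narrow barriers with scaling overlaps, the whole scaling function follows from zero-field information.

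The results differ in what they assume. Equations~\eqref{eq:exact}, \eqref{eq:width} and~\eqref{eq:number} hold for every finite domain. Equation~\eqref{eq:law} is proved under (a)--(c), which we have not established for the three-dimensional model at positive temperature. Equation~\eqref{eq:S} treats the aging sample as independent domains, and we have not derived that decomposition for the interacting infinite system. We report no new measurements or simulations. Conditions (a)--(c) can be tested without applying a field, and the predicted area, centroid and width can be compared with existing relaxation curves.

\appendix

\section{Proof of the scaling limit}\label{app:proof}

Fix $x$ and one of the two ensembles. By (a) and convexity in $\kappa$, some $K\ge1$ bounds $\langle e^{\kappa Q/\Lambda}\rangle$ for all $0\le\kappa\le2x$. Note that $b^2\Lambda\le x$ and $b^2\Lambda\to x$.

Choose $\delta$ and the decomposition in (b). Let $\tilde L$ be the weighted mean of $\ell(m_\alpha)$. Write $\tilde Q=m_\alpha\cdot m_\beta$ for two copies drawn from components $\alpha$ and $\beta$, and $Q_*=\max_\alpha|m_\alpha|^2=O(\Lambda)$. We use
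\begin{equation}
\overline{\ell(m)\ell(m')}=\prod_i(1+b^2m_im_i')
\end{equation}
and $z-z^2\le\ln(1+z)\le z$ for $|z|\le1/2$. For large $\Lambda$ these give
\begin{equation}
\begin{gathered}
\overline{L^2}\le\langle e^{b^2Q}\rangle,\qquad
\overline{\tilde L^2}\le\langle e^{b^2\tilde Q}\rangle,\\
\overline{L\tilde L}\ge e^{-b^4Q_*}\langle e^{b^2\tilde Q}\rangle .
\end{gathered}
\end{equation}
The last bound uses Jensen's inequality within each component, which also shows that $K$ bounds $\langle e^{\kappa\tilde Q/\Lambda}\rangle$. With $e^z-e^{z'}\le(z-z')e^z$ and Cauchy-Schwarz,
\begin{equation}\label{eq:L2}
\begin{split}
\overline{(L-\tilde L)^2}&\le\langle e^{b^2Q}-e^{b^2\tilde Q}\rangle+2Kb^4Q_*\\
&\le x\delta\sqrt K+o(1).
\end{split}
\end{equation}

Next,
\begin{equation}
\ln\ell(m_\alpha)=b\,\epsilon\cdot m_\alpha-\tfrac12b^2|m_\alpha|^2+O(b^3Q_*).
\end{equation}
The remainder vanishes, and each term of $b\,\epsilon\cdot m_\alpha$ is bounded by $b\to0$. By the multivariate central limit theorem, $(\tilde L_A,\tilde L_\ddagger)$ converges in law to the pair $(W_A^\delta,W_\ddagger^\delta)$ given by Eq.~\eqref{eq:law}. By Eq.~\eqref{eq:L2}, the laws of these pairs form a Cauchy family in the bounded-Lipschitz metric as $\delta\to0$. Their limit $(W_A,W_\ddagger)$ is also the limit of $(L_A,L_\ddagger)$. Condition (c) gives $\omega\to1$, so Eq.~\eqref{eq:width} lets us replace $L_\ddagger$ with $Y$.

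To take logarithms we need a lower tail that is uniform in $\delta$. We use an argument of Talagrand~\cite{talagrand}. Regard $W^\delta$ as a function of a standard Gaussian vector $z$ on which the $g_\alpha$ depend linearly. Then $\overline{W^\delta}=1$, $\overline{(W^\delta)^2}\le K$ and
\begin{equation}
\overline{|\nabla W^\delta|^2}=\sum_{\alpha,\beta}p_\alpha p_\beta\,xq_{\alpha\beta}\,e^{xq_{\alpha\beta}}\le K .
\end{equation}
By the Paley-Zygmund and Markov inequalities, the set $\Omega$ where $W^\delta\ge1/2$ and $|\nabla W^\delta|^2\le8K^2$ has probability at least $1/(4K)-1/(8K)=1/(8K)$. On $\Omega$ we have $|\nabla\ln W^\delta|\le6K$. Since $\ln W^\delta$ is convex,
\begin{equation}
\ln W^\delta(z)\ge-\ln2-6K\,\mathrm{dist}(z,\Omega).
\end{equation}
By Gaussian concentration~\cite{ledoux}, the distance to a set of probability at least $1/(8K)$ has a Gaussian tail that depends only on $K$. The upper tail of $\ln W^\delta$ is controlled by $\overline{W^\delta}=1$. Hence $W_A$ and $W_\ddagger$ are almost surely positive, and $\overline{\ln W_\mu^\delta}$ converges to the finite value $\overline{\ln W_\mu}$. Equation~\eqref{eq:law} now follows from Eq.~\eqref{eq:ratio}.

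\section{Relation to the earlier scaling laws}

For fixed $\theta>0$ and $a\ne0$, Eq.~\eqref{eq:old} cannot hold over a fixed interval of fields as $\xi\to\infty$. This does not depend on the domain picture. Assume only that $|\ln(\teff_H/\teff_0)|=o(\Lambda)$. That is the case if $\teff_H$ lies between a microscopic time and a multiple of $\tw$, and $\xi$ grows as a power of $\tw$, or by activation with a barrier exponent below $D-\theta/2$.

Fix $H$, and set $v=\Lambda H^2$. Equation~\eqref{eq:old} requires $\mathcal G(v)=-av\,\xi^{\theta/2}[1+o(1)]$. The same $v$ is reached at size $2\xi$ with a field smaller by a constant factor. There the equation requires $\mathcal G(v)=-av\,(2\xi)^{\theta/2}[1+o(1)]$, a contradiction.

Equation~\eqref{eq:old} can therefore be read at best as a limit at fixed $x$, like Eq.~\eqref{eq:law}. Read in this way, it predicts a limit that is exactly linear in $x$. This agrees with our result for a single saddle. It fails for the two-saddle model, where the peak position contains the term $r^2x^2/4$. Our limit has the single-variable form proposed in Ref.~\cite{janus17}, with the function now determined.

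The published CuMn coefficients do not decide between the two laws. Writing $\ln\teff_H=a_0+a_2H^2+a_4H^4+a_6H^6$, Ref.~\cite{zhai} finds the signs $(-,+,-)$ for $(a_2,a_4,a_6)$ in all four experiments, as in Eq.~\eqref{eq:small}. The tabulated values give $a_4/a_2^2=0.17$, $0.14$, $0.13$ and $0.15$. For fixed $\Delta$ and $r$ we predict a constant ratio, while Eq.~\eqref{eq:old} predicts a decrease as $\xi^{-\theta/2}$. That factor changes by only $7\%$ across the experiments, and the quoted errors on $a_4$ are $8$--$29\%$. These are also fits over a finite range, which need not equal the coefficients of a divergent series.

Reference~\cite{zhai} does report a poorer data collapse for a single-variable law than for Eq.~\eqref{eq:old}. Drifts of $\Delta$ and $r$, or a finite barrier width, would spoil such a collapse in our theory too. We have not reanalyzed those data to see whether they account for the difference.

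\end{document}
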